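\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Exchanges and witnesses in the Bernardi process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the Bernardi process depends on the ribbon structure used to run it. K\'alm\'an and T\'othm\'er\'esz extended the process to hypergraphs in two ways, and conjectured that both compute the interior and exterior polynomials. This is known for one of the two. We prove the conjecture in its two-variable form and extend it to a class of adaptive orders on arbitrary integer polymatroids. We also settle McDonough's conjecture that the Bernardi torsors determine the genus of a ribbon graph: it holds for simple graphs and for graphs without cut vertices, but fails for an explicit multigraph on three vertices.
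\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Tutte polynomial of a connected graph is a sum over its spanning trees, each weighted by its numbers of internally and externally active edges. Tutte defined these activities from a fixed order on the edges. Bernardi \cite{Ber1} found that one may instead fix a \emph{ribbon structure}, walk around each tree, and order the edges as they are met. The order now varies with the tree, yet the sum is the same. The walk also attaches a \emph{break divisor} to each tree, and from these divisors Baker and Wang \cite{BW} built, for each vertex $q$, a simply transitive action $\beta_q$ of the Picard group on the spanning trees.

Spanning trees and break divisors are both instances of the \emph{hypertrees} of a hypergraph. K\'alm\'an \cite{Kal} used activities of hypertrees to define the interior and exterior polynomials, which Bernardi, K\'alm\'an, and Postnikov \cite{BKP} merged into a Tutte polynomial for polymatroids. A hypergraph has two Bernardi processes, introduced by K\'alm\'an and T\'othm\'er\'esz \cite{KT}, because an incidence can be cut either at its hyperedge or at its vertex. They proved that cutting at hyperedges computes the interior polynomial, and proposed the following.

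\begin{Conj}[K\'alm\'an and T\'othm\'er\'esz \cite{KT}]
For every ribbon structure on a connected hypergraph, the activities of each of the two Bernardi processes yield both the interior and the exterior polynomial.
\end{Conj}

T\'othm\'er\'esz \cite{Tot} later proved that cutting at hyperedges computes the full two-variable polynomial. To our knowledge the case of cutting at vertices has remained open, even for the interior polynomial.

Our main result proves the conjecture in two variables (Corollary~\ref{cor:KT}), and shows that neither the ribbon structure nor the hypergraph is essential. We define an \emph{exploration} of a polymatroid to be a procedure that orders the ground set while asking questions of a specified kind about an unknown basis. Theorem~\ref{thm:main} states that every exploration of every integer polymatroid computes the Tutte polynomial and induces a Crapo-type partition of the ambient lattice.

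The torsors $\beta_q$, unlike these polynomials, do depend on the ribbon structure. They all coincide exactly when it is planar \cite{BW}, as do the rotor-routing torsors \cite{CCG}. McDonough \cite{McD} showed that a graph and its rotor-routing torsors determine the genus, and conjectured the same for the Bernardi torsors. Theorem~\ref{thm:genus} proves this for a class that includes all simple graphs and all graphs without cut vertices. Example~\ref{ex:counter} disproves it in general.

Our method for the torsors is adapted from the proof of the Baker--Wang conjecture by Shokrieh and Wright \cite{SW}; that conjecture was proved independently by Ding \cite{Ding}. Shokrieh and Wright arrange for two trees to differ by a single exchange, and then tell two break divisors apart by one displaced chip, supplied by a \emph{witness}. Section~\ref{sec:genus} uses this comparison directly. The proof of the main theorem has a loosely similar step, based on the exchange property of polymatroids: when two runs of the process part ways, one chip can be moved in each hypertree, and the node that loses or gains it is our witness. The plan of deducing the polynomial identity from a partition of the lattice comes from \cite{BKP,Tot}. Activities defined by decision trees go back to Gordon and McMahon \cite{GM} and Courtiel \cite{Cou}. Explorations include Courtiel's activities, while the Bernardi activities of hypergraphs are known to lie outside his family \cite{Tot}.

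\section{Background and terminology}

All graphs are finite, connected, and loopless, and have at least one edge. Parallel edges are permitted unless the graph is called \emph{simple}. A \emph{ribbon structure} assigns to each vertex a cyclic order of its edges. It embeds the graph cellularly in a closed oriented surface, and \emph{genus} always refers to this surface. Subgraphs inherit ribbon structures.

A \emph{half-edge} is a pair $(v,x)$ with $x$ an edge at the vertex $v$. We write $(v,x^+)$ for the next half-edge around $v$. The \emph{tour} of a spanning tree $T$ moves from $(v,x)$ to $(v,x^+)$ if $x\notin T$, and to $(w,x^+)$ if $x=vw\in T$. It meets every half-edge exactly once before returning to its start \cite{Ber1}.

A \emph{block} is a maximal connected subgraph with no cut vertex of its own. Every cycle lies in a block, any two edges of a block lie on a common cycle, and distinct blocks share at most one vertex. The spanning trees of a graph are the unions of spanning trees of its blocks.

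For a finite set $E$, the standard basis vectors of $\Z^E$ are denoted $\one_e$.

\section{Exchanges and witnesses}

\begin{Definition}
A \emph{polymatroid} is a finite nonempty set $P\subset\Z^E$ with the following \emph{exchange property}. If $h,h'\in P$ and $h(e)>h'(e)$, then there is an $f$ with $h(f)<h'(f)$ such that
\[h-\one_e+\one_f\in P\qquad\text{and}\qquad h'+\one_e-\one_f\in P.\]
\end{Definition}

All members of $P$ have the same coordinate sum. Let $M$ be a matroid on a finite set $X$ and let $\pi\colon X\to E$ be a map. A basis $B$ of $M$ \emph{represents} the vector $\sum_{x\in B}\one_{\pi(x)}$, and $P(M,\pi)$ denotes the set of represented vectors. We rely on the following standard fact.

\begin{Proposition}\label{prop:poly}
The set $P(M,\pi)$ is a polymatroid. Every polymatroid is a translate of one of this form.
\end{Proposition}

Indeed, by Rado's theorem $P(M,\pi)$ consists of the integer points in the base polytope of the submodular function $A\mapsto\operatorname{rank}(\pi^{-1}(A))$, and such sets have the exchange property \cite[Chapter~4]{Mur}. The converse is Helgason's construction \cite{Hel}.

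\begin{Definition}
Let $h,h'\in P$ and $e\in E$. An element $f\ne e$ is a \emph{witness} for $(h,h')$ at $e$ if
\[h(f)>h'(f),\qquad h-\one_f+\one_e\in P,\qquad h'+\one_f-\one_e\in P.\]
\end{Definition}

A witness appears whenever one element of the matroid distinguishes two vectors.

\begin{Lemma}\label{lem:witness}
Let $x\in X$ and $e=\pi(x)$. Suppose that $h$ is represented by a basis avoiding $x$, and $h'$ by a basis containing $x$. Then either $(h,h')$ has a witness at $e$ in $P(M,\pi)$, or each of $h,h'$ is represented by bases of both kinds.
\end{Lemma}

\begin{proof}
Give $x$ its own coordinate: define $\widetilde\pi\colon X\to E\sqcup\{*\}$ by $\widetilde\pi(x)=*$ and $\widetilde\pi=\pi$ elsewhere. The polymatroid $P(M,\widetilde\pi)$ contains $(h'-\one_e,1)$ and $(h,0)$. The exchange property in the coordinate $*$ gives $f\in E$ with $(h'-\one_e)(f)<h(f)$ such that
\[(h'-\one_e+\one_f,\,0)\qquad\text{and}\qquad(h-\one_f,\,1)\]
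lie in $P(M,\widetilde\pi)$. If $f=e$, then $h'$ is represented by a basis avoiding $x$ and $h$ by a basis containing $x$. If $f\neq e$, then $h'(f)<h(f)$, and adding the last coordinate back to the coordinate $e$ shows that $f$ is a witness.
\end{proof}

\section{Activities on polymatroids}

Let $P\subset \Z^E$ be a polymatroid, $<$ a total order on $E$, and $h\in P$. An element $e$ is \emph{internally active} if $h-\one_e+\one_f\notin P$ for all $f<e$. It is \emph{externally active} if $h+\one_e-\one_f\notin P$ for all $f<e$. Put
\[w_<(h)=\xi^{i}\,\eta^{j}\,(\xi+\eta-1)^{k},\]
where $i$, $j$, and $k$ count the elements that are active only internally, only externally, and in both ways. The \emph{Tutte polynomial} of $P$ is
\[\mathcal T_P(\xi,\eta)=\sum_{h\in P}w_<(h),\]
and it does not depend on $<$ \cite{BKP}. The \emph{interior} and \emph{exterior polynomials} count the members of $P$ by their numbers of internally and externally inactive elements. They equal $t^{|E|}\mathcal T_P(1/t,1)$ and $t^{|E|}\mathcal T_P(1,1/t)$. Translating $P$ does not change any activities.

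\begin{Definition}
The \emph{region} $C_<(h)$ is the set of $c\in\Z^E$ such that every $e$ with $c(e)<h(e)$ is internally active, and every $e$ with $c(e)>h(e)$ is externally active.
\end{Definition}

A witness separates two regions even when they are defined by different orders.

\begin{Lemma}\label{lem:separate}
If $f$ is a witness for $(h,h')$ at $e$, and both $e<f$ and $e<'f$, then $C_<(h)\cap C_{<'}(h')=\emptyset$.
\end{Lemma}

\begin{proof}
The element $f$ is internally inactive for $(h,<)$ and externally inactive for $(h',<')$. A common point $c$ would satisfy $c(f)\ge h(f)>h'(f)\ge c(f)$.
\end{proof}

For one fixed order, the regions partition $\Z^E$ \cite{BKP}. We need a refinement that compares orders, so we include a proof. Given $c\in\Z^E$ and $A\subseteq E$, write $d_A(h)=\sum_{e\in A}|h(e)-c(e)|$.

\begin{Proposition}\label{prop:greedy}
Fix $c\in\Z^E$.
\begin{enumerate}
\item For each order $<$ there is a unique $h\in P$ with $c\in C_<(h)$. We denote it by $\gamma_<$.
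\item If $A$ is a final segment of $<$, then $\gamma_<$ minimizes $d_A$ on $P$.
\item If the same set of elements comes after $e$ in $<$ and in $<'$, then $\gamma_<(e)=\gamma_{<'}(e)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose $h\in P$ to minimize lexicographically the sequence of numbers $|h(e)-c(e)|$, read from the largest $e$ to the smallest. An exchange between $e$ and a smaller element cannot move $h(e)$ toward $c(e)$. Hence $c\in C_<(h)$, which proves existence. We now prove (2) and (3) for arbitrary vectors whose regions contain $c$. Uniqueness then follows from (3) by taking the two orders equal.

Let $c\in C_<(h)$ and let $A$ be a final segment. Among the minimizers of $d_A$, choose $h'$ closest to $h$ in the $\ell^1$ norm, and suppose that $d_A(h')<d_A(h)$. Some $e\in A$ has $|h'(e)-c(e)|<|h(e)-c(e)|$. Negating $P$ and $c$ if necessary, we may assume that $h(e)>c(e)$, so that $h(e)>h'(e)$. Take $f$ from the exchange property. Since $e$ is internally active for $h$, we have $e<f$. It follows that $f\in A$ and that $f$ is externally inactive for $h$. Therefore
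\[c(f)\le h(f)<h'(f).\]
Replacing $h'$ by $h'+\one_e-\one_f$ lowers the $f$ term of $d_A$ by one and raises the $e$ term by at most one. This gives a minimizer closer to $h$, a contradiction. So (2) holds.

For (3), let $c\in C_<(h)\cap C_{<'}(h')$ and let $A$ be the set of elements after $e$. By (2),
\[|h(e)-c(e)|=\min_P d_{A\cup\{e\}}-\min_P d_A=|h'(e)-c(e)|.\]
If $h(e)\neq h'(e)$, we may thus assume that $h(e)>c(e)>h'(e)$. The exchange property gives a witness $f$ for $(h',h)$ at $e$. Since $e$ is internally active for $(h,<)$, we have $f\in A$. This contradicts Lemma~\ref{lem:separate}.
\end{proof}

\section{Bernardi activities and Bernardi torsors}

\subsection{Bernardi Activities}

We identify a connected hypergraph with its bipartite incidence graph $H$. Following \cite{KT}, the nodes that stand for vertices are \emph{violet}, and those that stand for hyperedges are \emph{emerald}. Let $E$ be the set of emerald nodes. A \emph{hypertree} is a vector $(\deg_T(e)-1)_{e\in E}$, where $T$ is a spanning tree of $H$. The set $P_H$ of hypertrees is a translate of $P(M,\pi)$, where $M$ is the cycle matroid of $H$ and $\pi$ sends each edge to its emerald end.

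Fix a ribbon structure on $H$, an initial half-edge, and one of the two colors, called the \emph{cutting color}. For a hypertree $h$, the \emph{Bernardi process} starts with no edges cut, and acts as follows at the half-edge $(v,x)$, where $x=vw$.
\begin{itemize}
\item If $x$ has already been cut, it moves to $(v,x^+)$.
\item If $x$ is uncut and $v$ has the cutting color, it \emph{examines} $x$. If some spanning tree with hypertree $h$ avoids $x$ and all the cut edges, it cuts $x$ and moves to $(v,x^+)$.
\item In all remaining cases it traverses $x$ and moves to $(w,x^+)$.
\end{itemize}
The process stops just before traversing an edge for the second time in the same direction. It is shown in \cite{KT} that every edge is examined, and that the uncut edges finally form a spanning tree with hypertree $h$.

The \emph{Bernardi order} $<_h$ lists the emerald nodes according to the first examination of an incident edge. One may instead use the first occurrence of an incident edge in the walk. The two conventions differ at most in the position of an emerald initial node, and our proof covers both.

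\subsection{Bernardi Torsors}

For a graph $G$, let $\Div(G)$ be the free abelian group on symbols $(v)$, one for each vertex. The \emph{principal} divisors are those of the form
\[\Delta\varphi=\sum_{x=uv}\bigl(\varphi(u)-\varphi(v)\bigr)\bigl((u)-(v)\bigr),\qquad \varphi\colon V(G)\to\Z,\]
where the sum is over edges. We write $D\sim D'$ if $D-D'$ is principal. The classes of divisors with coefficient sum zero form the group $\Pic^0(G)$.

Give $G$ a ribbon structure and follow the tour of a spanning tree $T$ from $(q,x)$. For each edge outside $T$, put a chip on the end at which the tour first meets it. The resulting divisor is the break divisor $\beta_{(q,x)}(T)$. By \cite{Ber2,BW}, the rule
\begin{equation}\label{eq:torsor}
\beta_q([D],T)=T'\quad\Longleftrightarrow\quad \beta_{(q,x)}(T')-\beta_{(q,x)}(T)\sim D
\end{equation}
defines a simply transitive action of $\Pic^0(G)$ on the spanning trees. It is independent of $x$ because of the following computation, which goes back to \cite[Theorem~4.1]{BW}.

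\begin{Lemma}\label{lem:start}
If $x=qw$, then $\beta_{(q,x^+)}(T)-\beta_{(q,x)}(T)\sim(w)-(q)$.
\end{Lemma}

\begin{proof}
If $x\notin T$, its chip moves from $q$ to $w$ and no other chip moves. If $x\in T$, let $W$ be the vertex set of the component of $T-x$ containing $w$. The visit to $W$ moves from the beginning of the tour to the end. So one chip leaves $W$ along each edge of its cut other than $x$. Moving a further chip from $w$ to $q$ would make the total change principal.
\end{proof}

\subsection{Dependence on the Ribbon Structure}

The strongest earlier result on the Bernardi activities of hypergraphs is the following.

\begin{Theorem}[\cite{Tot}]\label{thm:emerald}
If the cutting color is emerald, then the regions $C_{<_h}(h)$ partition $\Z^E$, and $\sum_{h\in P_H}w_{<_h}(h)=\mathcal T_{P_H}$.
\end{Theorem}

The rest of the conjecture of K\'alm\'an and T\'othm\'er\'esz consists of the specializations $\eta=1$ and $\xi=1$ of the next statement.

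\begin{Conjecture}[see \cite{KT,Tot}]\label{conj:KT}
If the cutting color is violet, then again $\sum_{h\in P_H}w_{<_h}(h)=\mathcal T_{P_H}$.
\end{Conjecture}

For torsors, McDonough proved that two ribbon structures on the same graph have equal genus if their rotor-routing torsors agree at every vertex. His graphs, like ours, may have parallel edges. His conjecture is equivalent to the following.

\begin{Conjecture}[\cite{McD}]\label{conj:McD}
Two ribbon structures on the same graph have equal genus if their Bernardi torsors $\beta_q$ agree at every vertex $q$.
\end{Conjecture}

\section{K\'alm\'an--T\'othm\'er\'esz Conjecture and explorations}

We prove Conjecture~\ref{conj:KT} by isolating the questions that the Bernardi process asks about a hypertree. Theorem~\ref{thm:emerald} is not used. Throughout this section, $P=P(M,\pi)$.

\begin{Definition}\label{def:explore}
An \emph{exploration} is a procedure that is run on an unknown $h\in P$. It keeps two lists $L$ and $R$ of elements of $E$, initially empty, and a family $\mathcal B$, initially consisting of all bases of $M$. It has two kinds of moves.
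\begin{enumerate}
\item A \emph{placement} takes an element $e$ in neither list and puts it at the end of $L$ or at the beginning of $R$. The answer is the number $h(e)$.
\item A \emph{test} names an element $x\in X$ with $\pi(x)\in L$, together with one of the conditions $x\in B$ and $x\notin B$. The answer is yes if some $B\in\mathcal B$ represents $h$ and satisfies the condition. In that case the bases violating the condition are removed from $\mathcal B$. Otherwise the answer is no and nothing changes.
\end{enumerate}
Each move, and the decision to stop, is determined by the earlier answers. For every $h$, the procedure must stop after finitely many moves with all of $E$ placed. The order $<_h$ is the final list $L$ followed by the final list $R$.
\end{Definition}

At every stage, $\mathcal B$ is determined by the answers and contains a basis representing $h$. It consists of the bases of $M$ that contain one given set and avoid another, so it is the set of bases of a matroid on $X$.

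A fixed order is an exploration that ignores its answers. Courtiel's decision trees \cite{Cou} correspond to explorations that only make placements in $R$.

\begin{Lemma}\label{lem:partition}
For every exploration and every $c\in\Z^E$, there is exactly one $h\in P$ with $c\in C_{<_h}(h)$.
\end{Lemma}

\begin{proof}
We construct a sequence of answers from $c$. At any stage, call an order \emph{compatible} if it begins with the current list $L$ and ends with the current list $R$. In the notation of Proposition~\ref{prop:greedy}, let
\[\Gamma=\{\gamma_<\ :\ <\text{ is compatible}\}.\]
This set is nonempty, and it can only shrink as the lists grow. We maintain the property that every member of $\Gamma$ gives all the answers recorded so far. We must check that, after each move, the members of $\Gamma$ agree on its answer.

\begin{itemize}
\item Suppose that the move is a placement. Each placed element is followed by the same set in all compatible orders. By Proposition~\ref{prop:greedy}(3), the members of $\Gamma$ agree on all placed elements, including the new one.

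\item Suppose that the move is a test of $x$, with $e=\pi(x)\in L$, and that two members of $\Gamma$ answer differently. One has a representative in $\mathcal B$ satisfying the condition. The other has representatives in $\mathcal B$, all of which violate it. Apply Lemma~\ref{lem:witness} to the matroid with bases $\mathcal B$, whose polymatroid is contained in $P$. Naming the two vectors $h$ and $h'$ suitably, we obtain a witness $f$ for $(h,h')$ at $e$. Since $h(f)\ne h'(f)$, the element $f$ has not been placed, so it follows $e$ in every compatible order. But $c\in C_<(h)\cap C_{<'}(h')$ for some compatible orders $<$ and $<'$. This contradicts Lemma~\ref{lem:separate}.
\end{itemize}

At each stage the recorded answers begin the run of some member of the finite set $P$, so the construction stops. At that point there is one compatible order $<$, and $\Gamma=\{h\}$ with $h=\gamma_<$. The recorded run is the run of $h$. Thus $<_h$ equals $<$, and $c\in C_{<_h}(h)$.

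Now suppose that $c\in C_{<_g}(g)$, so that $g=\gamma_{<_g}$. If $g$ gives the recorded answers up to some stage, then the next move in its run is the next recorded move. The order $<_g$ is compatible after that move. Hence $g\in\Gamma$, and $g$ gives the next recorded answer as well. By induction $g$ lies in the final set $\Gamma$, so $g=h$.
\end{proof}

\begin{Theorem}\label{thm:main}
For every exploration of $P$,
\[\Z^E=\bigsqcup_{h\in P}C_{<_h}(h)\qquad\text{and}\qquad\sum_{h\in P}w_{<_h}(h)=\mathcal T_P(\xi,\eta).\]
\end{Theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:partition}. For $c\in C_{<_h}(h)$, put
\[a(c)=\sum_{e}\max\{h(e)-c(e),0\},\qquad b(c)=\sum_e\max\{c(e)-h(e),0\}.\]
By Proposition~\ref{prop:greedy}(2), $a(c)+b(c)$ is the $\ell^1$ distance from $c$ to $P$. Also $a(c)-b(c)$ is the common coordinate sum of $P$ minus that of $c$. So $a(c)$ and $b(c)$ depend only on $P$ and $c$, and the series
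\[F(s,t)=\sum_{c\in\Z^E}s^{a(c)}t^{b(c)}\in\Z[[s,t]]\]
does not depend on the exploration.

Set $\xi=1/(1-s)$ and $\eta=1/(1-t)$. Each region is a product of points, rays, and lines. In its contribution to $F$, an inactive coordinate gives the factor $1$. A coordinate active only internally gives $\xi$, one active only externally gives $\eta$, and one active in both ways gives $\xi+\eta-1$. Hence $F=\sum_h w_{<_h}(h)$. For a fixed order this sum is $\mathcal T_P$. As $\xi$ and $\eta$ are algebraically independent, the two polynomials are equal.
\end{proof}

\begin{Corollary}[K\'alm\'an--T\'othm\'er\'esz Conjecture]\label{cor:KT}
For every connected hypergraph, ribbon structure, initial half-edge, and cutting color, the regions of the Bernardi orders partition $\Z^E$, and
\[\sum_{h\in P_H}w_{<_h}(h)=\mathcal T_{P_H}(\xi,\eta).\]
In particular, both Bernardi processes compute the interior and the exterior polynomial.
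\end{Corollary}

\begin{proof}
Identify $P_H$ with $P(M,\pi)$ by translation. Whenever the process examines an edge $x$, first place $\pi(x)$ at the end of $L$ if it is not yet there, and then test the condition $x\notin B$. The family $\mathcal B$ always consists of the spanning trees avoiding the cut edges, so the answer is yes exactly when the process cuts $x$. The walk depends on $h$ only through these answers. We therefore have an exploration whose orders are the Bernardi orders, and Theorem~\ref{thm:main} applies. For the second convention, place $\pi(x)$ as soon as $x$ occurs in the walk.
\end{proof}

\section{Genus of simple ribbon graphs}\label{sec:genus}

We turn to Conjecture~\ref{conj:McD}. Fix a graph $G$. A quantity is \emph{determined} if it takes the same value for any two ribbon structures on $G$ whose Bernardi torsors agree at every vertex. By \eqref{eq:torsor}, the classes of the differences $\beta_{(q,x)}(T')-\beta_{(q,x)}(T)$ are determined. We use them only when $T$ and $T'$ differ by a single exchange.

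There are two configurations to consider: three paths with common ends, and two cycles that share one vertex. These are the shapes of the proper and improper witness pairs of \cite{SW}. We first explain how to pass to a block.

For a block $K$, let $r_K\colon\Div(G)\to\Div(K)$ send each vertex to the nearest vertex of $K$. Every other block is collapsed to a point, so $r_K$ preserves principal divisors. Write $\beta^K$ for break divisors computed in $K$.

\begin{Lemma}\label{lem:restrict}
Let $(v,y)$ be the first half-edge of $K$ in the tour of $T$ from $(q,x)$. Then
\[r_K\bigl(\beta_{(q,x)}(T)\bigr)=\beta^K_{(v,y)}(T\cap K)+D_K,\]
where $D_K$ depends only on $G$ and $K$.
\end{Lemma}

\begin{proof}
If the tour leaves a vertex of $K$ by a tree edge outside $K$, it returns by that edge before meeting another half-edge of $K$. So the half-edges of $K$ occur in the order of the tour of $T\cap K$. Every other block carries a fixed number of chips, which $r_K$ sends to a fixed vertex.
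\end{proof}

\begin{Lemma}\label{lem:block}
The ribbon structure of each block is determined.
\end{Lemma}

\begin{proof}
Let $x_1,x_2,x_3$ be distinct edges of a block $K$ at a vertex $q$. It suffices to determine their cyclic order. In a tour starting at $q$, the first half-edge of $K$ lies at $q$ and does not depend on the tree. By Lemma~\ref{lem:restrict}, the torsor $\beta_q$ of $K$ is determined, and we may assume that $G=K$.

The graph $K-q$ is connected. In a spanning tree of it, let $z$ be the median of the other ends of $x_1,x_2,x_3$, counted with multiplicity. This gives three internally disjoint paths $P_i$ from $q$ to $z$, where $P_i$ begins with $x_i$. Since $K-z$ is connected, the union of the paths $P_i-z$ extends to a spanning tree $S$ of $K-z$.

Walk around $S$ from $(q,x_1)$. List the edges at $z$ as $y_j=zv_j$, for $1\le j\le d$, in the order in which the half-edges $(v_j,y_j)$ are passed. The tour of $T_j=S+y_j$ is this walk with a visit to $z$ inserted after $(v_j,y_j)$. The chip of $y_i$ lies at $v_i$ for $i<j$ and at $z$ for $i>j$. The other chips do not depend on $j$. Therefore
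\[\beta_{(q,x_1)}(T_{j+1})-\beta_{(q,x_1)}(T_j)\sim(v_j)-(z)\]
for $j<d$. Since $\sum_j((v_j)-(z))$ is principal, this also holds for $j=d$, with $T_{d+1}=T_1$.

Thus $[(v_j)-(z)]$ sends $S+y_j$ to $S+y_{j+1}$. As $S$ was chosen without reference to the ribbon structure, the cyclic order $y_1,\dots,y_d$ is determined. The last edge of $P_i$ is either $x_i$ itself, or is passed during the excursion from $q$ along $x_i$. So the last edges of $P_1,P_2,P_3$ appear in the same cyclic order as $x_1,x_2,x_3$ do around $q$.
\end{proof}

Two pairs of edges at a vertex \emph{alternate} if exactly one edge of the second pair lies in each of the two intervals bounded by the first.

\begin{Lemma}\label{lem:alternate}
Let $J$ and $K$ be distinct blocks containing a vertex $v$, and suppose that $K$ has no parallel edges at $v$. For any two edges of $J$ at $v$ and any two edges of $K$ at $v$, it is determined whether the pairs alternate.
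\end{Lemma}

\begin{proof}
Let $y,y'$ be the edges of $J$. Choose a cycle $Z$ through both, a vertex $q\ne v$ of $Z$, and an edge $x$ at $q$. Extend $Z-y'$ to a spanning tree $T$ of $G$, and set $T'=T-y+y'$. From $(q,x)$, the tour of $T$ first reaches $v$ along $y$, and the tour of $T'$ along $y'$. Both then go around the same tree $T\cap K$ in $K$, starting with the first edge of $K$ after $y$ and after $y'$, respectively.

Let $N$ be the set of edges of $K$ at $v$, and let $I\subseteq N$ consist of those that come after $y$ and before $y'$. Lemmas~\ref{lem:restrict} and~\ref{lem:start} give
\[r_K\bigl(\beta_{(q,x)}(T')-\beta_{(q,x)}(T)\bigr)\sim D(I):=\sum_{vw\in I}\bigl((w)-(v)\bigr)\]
on $K$. So the class of $D(I)$ is determined.

Let $I'$ be the corresponding set for a second ribbon structure with the same torsors. Write $D(I)-D(I')=\Delta\varphi$ on $K$, with $\varphi(v)=0$. If $\varphi=0$, then $I=I'$, because the edges of $N$ have distinct other ends.

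Otherwise, after swapping $I$ and $I'$ if necessary, the maximum of $\varphi$ is positive. Let $W$ be the set on which it is attained. At $w\in W$, the coefficient of $\Delta\varphi$ is at least the number of edges from $w$ to vertices outside $W$. The coefficient of $D(I)-D(I')$ is at most the number of edges from $w$ to $v$ in $I\setminus I'$. Hence every edge of $K$ leaving $W$ belongs to $I\setminus I'$. Since $K-v$ is connected, $W$ contains all of its vertices, and so $I=N$ and $I'=\emptyset$.

In either case $I$ and $I'$ split the same pairs of edges of $N$.
\end{proof}

\begin{Theorem}\label{thm:genus}
Suppose that, for each vertex $v$ of $G$, at most one block has parallel edges at $v$. Then the Bernardi torsors determine the genus. In particular, Conjecture~\ref{conj:McD} holds for simple graphs and for graphs without cut vertices.
\end{Theorem}

\begin{proof}
Let $\Sigma$ be the surface of a ribbon structure. The map $H_1(G;\Z/2)\to H_1(\Sigma;\Z/2)$ is onto, and the intersection form of $\Sigma$ is nondegenerate. Its pullback to $H_1(G;\Z/2)$ therefore has rank twice the genus. It suffices to determine the intersection number modulo $2$ of any two cycles.

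If both cycles lie in one block, this number can be computed in a thickening of the block, and Lemma~\ref{lem:block} applies. Cycles in different blocks share at most one vertex. Their intersection number is $1$ exactly when they share a vertex and their edges alternate there. By hypothesis one of the two blocks has no parallel edges at that vertex, so Lemma~\ref{lem:alternate} applies.
\end{proof}

\section{Examples}

Two hypotheses above invite a closer look.
\begin{enumerate}
\item In Definition~\ref{def:explore}, must $\pi(x)$ be placed before $x$ is tested?
\item In Theorem~\ref{thm:genus}, is some restriction on parallel edges needed?
\end{enumerate}
Both answers are yes.

\begin{Example}
Let $H$ be the hexagon with nodes $1,a,2,b,3,c$ in cyclic order, where $a,b,c$ are emerald. Cut at violet nodes, and start at the node $1$ with the edge toward $a$. The table compares the Bernardi order with the order in which the walk actually reaches the emerald nodes, and counts the internally inactive nodes for each.
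\[
\begin{array}{c|cc|cc}
(h(a),h(b),h(c))&\text{Bernardi order}&\text{inactive}&\text{order of arrival}&\text{inactive}\\ \hline
(1,1,0)&a<b<c&0&a<b<c&0\\
(1,0,1)&a<b<c&1&a<c<b&0\\
(0,1,1)&a<c<b&2&c<b<a&0
\end{array}
\]
The Bernardi orders give the interior polynomial $1+t+t^2$. The orders of arrival come from the same tests, with some placements postponed, and they give the constant $3$.
\end{Example}

\begin{Example}\label{ex:counter}
Let $G$ have vertices $u,v,w$, with edges $a_i=uv$ and $b_i=vw$ for $i\in\Z/4$. Let $\lambda$ be the cycle $(0\ 1\ 3\ 2)$. For $m\in\{0,2\}$, define a ribbon graph $G_m$ by the cyclic orders
\[
\begin{aligned}
u&:\ (a_0,a_1,a_3,a_2),\qquad\qquad w:\ (b_0,b_1,b_3,b_2),\\
v&:\ (a_0,b_m,a_1,b_{m+1},a_2,b_{m+2},a_3,b_{m+3}).
\end{aligned}
\]
We show that $G_0$ and $G_2$ have the same Bernardi torsors but different genus.

The spanning trees are $T_{ij}=\{a_i,b_j\}$. The principal divisors are generated by $4((u)-(v))$ and $4((w)-(v))$. So the class of a break divisor is specified by its numbers of chips at $u$ and $w$ modulo $4$. Let $p(i)\in\{0,1,2,3\}$ be the position of $i$ in the list $0,1,3,2$.

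Consider the tour of $T_{ij}$ from $(u,a_0)$. It puts $p(i)$ chips on $u$ and enters $v$ along $a_i$. There it passes the edges $b_{i+m},b_{i+m+1},\dots$ until it reaches $b_j$, and the number passed is $j-i-m$ modulo $4$. The other $b$-edges outside the tree put their chips on $w$. The tours from $v$ and $w$ are read in the same way, and we obtain the following residues modulo $4$.
\[
\begin{array}{c|c|c}
\text{initial half-edge}&\text{chips at }u&\text{chips at }w\\ \hline
(u,a_0)&p(i)&3+i-j+m\\
(v,a_0)&3-i&3-j+m\\
(w,b_0)&j-i-m&p(j)
\end{array}
\]
In each row, $m$ contributes a constant that cancels in the difference of two break divisors. By \eqref{eq:torsor}, the torsors $\beta_u,\beta_v,\beta_w$ of $G_0$ equal those of $G_2$.

A face boundary that arrives at $v$ along $a_i$ continues along $b_{i+m}$, returns along $b_{\lambda(i+m)}$, and leaves along $a_{\lambda(i+m)-m+1}$. So the faces of $G_m$ correspond to the cycles of the permutation
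\[\phi_m(i)=\lambda\bigl(\lambda(i+m)-m+1\bigr).\]
We compute $\phi_0=(0)(1)(2\ 3)$ and $\phi_2=(0\ 2\ 1\ 3)$. The Euler characteristics are $3-8+3=-2$ and $3-8+1=-4$. Thus $G_0$ has genus $2$ and $G_2$ has genus $3$, and Conjecture~\ref{conj:McD} is false.
\end{Example}

\end{document}
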